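\documentclass[a4paper,10pt]{article}

\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage{geometry}

\newcommand\R{{\mathbb R}}
\newcommand\NN{\mathcal N}
\newcommand\eps{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\title{An optimal potential approach to the masses of action ground states for nonlinear Schr\"odinger equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of De Coster, Dovetta, Galant and Serra describing the masses of action ground states and of nodal action ground states for the nonlinear Schr\"odinger equation on a bounded domain. We first show that these two families correspond to the potentials that minimize the first, respectively the second, Dirichlet eigenvalue of $-\Delta-V$ on a ball of $L^{p/(p-2)}$. The existence of ground states and the fact that their masses fill an interval then both follow from the direct method on that ball. No earlier existence theorem and no regularity of the action level are needed.
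\end{abstract}

\section{Introduction}

This note concerns the possible values of the \emph{mass} $\|u\|_{L^2(\Omega)}^2$ of least action solutions of the nonlinear Schr\"odinger equation
\begin{equation}
\label{nlse}
\begin{cases}
-\Delta u+\lambda u=|u|^{p-2}u & \text{in }\Omega\\
u=0 & \text{on }\partial\Omega,
\end{cases}
\end{equation}
as the \emph{frequency} $\lambda$ ranges over $\R$. The set $\Omega\subset\R^N$ is open, bounded and connected, with no assumption on its boundary, and $2<p<2^*$, where $2^*=2N/(N-2)$ for $N\ge3$ and $2^*=\infty$ for $N\le2$.

The question comes from the search for \emph{normalized} solutions, whose mass is given and whose frequency is unknown. These are traditionally found as critical points of the energy on a sphere of $L^2$; see \cite{CL,J} for $\R^N$ and \cite{NTV,PV} for bounded domains. De Coster, Dovetta, Galant and Serra \cite{DDGS} proposed instead to solve \eqref{nlse} at fixed frequency and to determine which masses occur. To recall their result, consider the action
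\[
J_\lambda(u):=\frac12\|\nabla u\|_2^2+\frac\lambda2\|u\|_2^2-\frac1p\|u\|_p^p,
\]
together with the Nehari manifold and the nodal Nehari set
\begin{align*}
\NN_\lambda(\Omega)&:=\left\{u\in H_0^1(\Omega)\setminus\{0\}\,:\,\|\nabla u\|_2^2+\lambda\|u\|_2^2=\|u\|_p^p\right\},\\
\NN_\lambda^{nod}(\Omega)&:=\left\{u\in H_0^1(\Omega)\,:\,u^+,u^-\in\NN_\lambda(\Omega)\right\},
\end{align*}
where $u^+=\max(u,0)$ and $u^-=\min(u,0)$. Minimizers of $J_\lambda$ on these sets are called \emph{action ground states} and \emph{nodal action ground states}. Let $M_p(\Omega)$ and $M_p^{nod}(\Omega)$ be the sets of their masses, as $\lambda$ varies in $\R$. Our aim is a simpler proof of the following statement.

\begin{theorem}[{\cite[Theorem 1.1]{DDGS}}]
\label{thm:masses}
Let $\Omega\subset\R^N$ be open, bounded and connected, let $p\in(2,2^*)$, and let $M$ be either $M_p(\Omega)$ or $M_p^{nod}(\Omega)$.
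\begin{itemize}
\item[(i)] If $p<2+\frac4N$, then $M=(0,\infty)$.
\item[(ii)] If $p=2+\frac4N$, then $M=(0,\overline\mu)$ or $M=(0,\overline\mu]$ for some $\overline\mu\in(0,\infty)$.
\item[(iii)] If $p>2+\frac4N$, then $M=(0,\overline\mu]$ for some $\overline\mu\in(0,\infty)$.
\end{itemize}
\end{theorem}

Connectedness is a standing assumption of \cite{DDGS}. It is superfluous for $M_p(\Omega)$ and cannot be dropped for $M_p^{nod}(\Omega)$; see Remark \ref{rem:conn}.

The proof in \cite{DDGS} studies the least action as a function of $\lambda$. It takes the theory of action ground states from \cite{DST}, and the existence of nodal ones on smooth domains from Bartsch and Weth \cite{BW}, who extended \cite{CCN}. It then passes to general domains by exhaustion, bounds the two parts $u^\pm$ away from zero, proves that the level is locally Lipschitz, compares its Dini derivatives with the masses, and computes its behavior at infinity. The conclusion comes from a Darboux-type argument. This strategy has since been carried over to Nehari--Pankov ground states by Galant and Weth \cite{GW} and to compact metric graphs by Dovetta and Guo \cite{DG}.

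Here we take as unknown the potential $V=|u|^{p-2}$, and we minimize the $k$-th Dirichlet eigenvalue of $-\Delta-V$ among nonnegative potentials in a ball of $L^{p/(p-2)}(\Omega)$. The minimizers are exactly the potentials of action ground states if $k=1$, and of nodal action ground states if $k=2$ (Proposition \ref{prop:opt}). The gain is that the ball is convex and weakly compact, and that a second eigenfunction changes sign automatically. The nodal Nehari set, by contrast, is not weakly closed, and one has to prevent a minimizing sequence from losing one of its two parts. None of the steps listed above is needed before the final Darboux-type argument, which becomes a second minimization on the ball. We use only the Rellich theorem, the Gagliardo--Nirenberg inequality, the min-max principle and the strong maximum principle.

The optimization of eigenvalues under an integral constraint on the potential is classical, and so is the fact that it leads to equations such as \eqref{nlse}. It goes back to Keller \cite{K}; see Ashbaugh and Harrell \cite{AH} and Egnell \cite{E} for bounded domains, and \cite{FGL} for the related duality in Lieb--Thirring inequalities. Ammann and Humbert \cite{AmH} obtained nodal solutions of the Yamabe equation by minimizing a second eigenvalue. Cheikh Ali and Premoselli \cite{CP} used a similar idea to find least energy solutions of the Br\'ezis--Nirenberg problem at fixed frequency. Solutions of prescribed norm that are $k$-th eigenfunctions of their own potential were studied by topological methods in \cite{HHW}. Finally, the idea of prescribing the mass by minimizing the action level minus a multiple of the frequency is due to \cite{DDGS}, and Lemma \ref{lem:interval} is its counterpart for potentials. What we add is the identification of optimal potentials with minimizers on the nodal Nehari set, at all frequencies, and the resulting proof of Theorem \ref{thm:masses}. We do not address the results of \cite{DDGS} on the regularity of the level or on least energy normalized solutions.

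\smallskip
Section \ref{sec:eig} contains two lemmas on the linear eigenvalue problem. Section \ref{sec:opt} constructs and characterizes ground states, and Section \ref{sec:proof} proves Theorem \ref{thm:masses}.

\smallskip
\noindent{\bf Notation.} Functions are real valued, and $\|\cdot\|_r$ is the norm of $L^r(\Omega)$. We set $q:=p/(p-2)\in(1,\infty)$, the exponent conjugate to $p/2$, and we denote by $\nu_1\le\nu_2\le\dots$ the Dirichlet eigenvalues of $-\Delta$ on $\Omega$. To treat both cases at once, we fix $k\in\{1,2\}$ and write
\[
\NN_\lambda^1:=\NN_\lambda(\Omega),\qquad \NN_\lambda^2:=\NN_\lambda^{nod}(\Omega).
\]
Since $J_\lambda(u)=\left(\frac12-\frac1p\right)\|u\|_p^p$ on $\NN_\lambda^k$, a \emph{ground state} is simply a minimizer of $\|\cdot\|_p$ on some $\NN_\lambda^k$. The set of masses of ground states is denoted by $M$.

\section{Preliminary results on eigenvalues}
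\label{sec:eig}

In this section we record how the $k$-th eigenvalue depends on the potential. The Gagliardo--Nirenberg inequality reads
\begin{equation}
\label{GN}
\|v\|_p^p\le K\|v\|_2^{p-\alpha}\|\nabla v\|_2^{\alpha}\qquad\forall v\in H_0^1(\Omega),\qquad \alpha:=\frac{N(p-2)}2<p.
\end{equation}
Together with the H\"older and Young inequalities, it gives for every $V\in L^q(\Omega)$ a constant $C_V$ such that
\begin{equation}
\label{formbound}
\int_\Omega|V|v^2\le\frac12\|\nabla v\|_2^2+C_V\|v\|_2^2\qquad\forall v\in H_0^1(\Omega).
\end{equation}
Hence the form $Q_V(v):=\int_\Omega\left(Vv^2-|\nabla v|^2\right)$ on $H_0^1(\Omega)$ defines a self-adjoint operator $\Delta+V$, bounded above and with compact resolvent. Its $k$-th largest eigenvalue, counting multiplicities, is
\begin{equation}
\label{maxmin}
\Lambda(V):=\max_{\substack{S\subset H_0^1(\Omega)\\ \dim S=k}}\ \min_{\substack{v\in S\\ \|v\|_2=1}}Q_V(v).
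\end{equation}
Thus $-\Lambda(V)$ is the $k$-th eigenvalue of $-\Delta-V$; the sign is chosen so that $\Lambda(V)$ will be a frequency. Note that $\Lambda$ is nondecreasing in $V$, and that $\Lambda(c)=c-\nu_k$ for constant potentials $c$.

We recall that, for $V\ge0$, the largest eigenvalue is simple and has an a.e.\ positive eigenfunction. Indeed, if $\psi$ is an eigenfunction for it, then so are $\psi^+$ and $-\psi^-$, unless they vanish. These are nonnegative supersolutions of $-\Delta+c$ for some constant $c\ge0$. On a connected set, such a function is either zero or a.e.\ positive, by the strong maximum principle \cite[Theorem 8.19]{GT}. So every such $\psi$ has a strict sign, and no two of them are orthogonal. It also follows that every eigenfunction for the second eigenvalue changes sign.

\begin{lemma}
\label{lem:weak}
If $V_n\rightharpoonup V$ weakly in $L^q(\Omega)$, then $\Lambda(V_n)\to\Lambda(V)$.
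\end{lemma}

\begin{proof}
By the Rellich theorem, $\{v^2: v\in H_0^1(\Omega),\ \|\nabla v\|_2\le1\}$ is relatively compact in $L^{p/2}(\Omega)$. Weak convergence is uniform on compact subsets of the dual space, so there exist $\eps_n\to0$ such that, whenever $\|v\|_2=1$,
\[
|Q_{V_n}(v)-Q_V(v)|\le\eps_n\|\nabla v\|_2^2\le2\eps_n\big(C_V-Q_V(v)\big),
\]
where we used \eqref{formbound}. Once $2\eps_n<1$, this places $Q_{V_n}(v)$ between two increasing affine functions of $Q_V(v)$. Then \eqref{maxmin} gives $|\Lambda(V_n)-\Lambda(V)|\le2\eps_n(C_V-\Lambda(V))$.
\end{proof}

The second eigenvalue may be multiple, so $\Lambda$ need not be differentiable. The following one-sided estimate is all we need.

\begin{lemma}
\label{lem:var}
Let $V,W\in L^q(\Omega)$ with $V\ge0$, and let $\varphi$ be an eigenfunction for $\Lambda(V)$ with $\|\varphi\|_2=1$. Then there exists $C\ge0$ such that
\[
\Lambda(V+tW)\ge\Lambda(V)+t\int_\Omega W\varphi^2-Ct^2\qquad\forall t\in\R.
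\]
\end{lemma}

\begin{proof}
For $k=1$, take $S=\R\varphi$ in \eqref{maxmin}. For $k=2$, take $S=\operatorname{span}(\psi,\varphi)$, where $\psi$ is a normalized eigenfunction for the largest eigenvalue $\Lambda(V)+\delta$, and $\delta>0$ by simplicity. If $v=a\psi+b\varphi$ with $a^2+b^2=1$, then $Q_V(v)=\Lambda(V)+\delta a^2$ and
\[
\left|\int_\Omega Wv^2-\int_\Omega W\varphi^2\right|=\left|a^2\int_\Omega W(\psi^2-\varphi^2)+2ab\int_\Omega W\psi\varphi\right|\le L|a|,
\]
with $L$ independent of $a$ and $b$. Therefore
\[
Q_{V+tW}(v)-\Lambda(V)-t\int_\Omega W\varphi^2\ge\delta a^2-L|t||a|\ge-\frac{L^2}{4\delta}t^2.\qedhere
\]
\end{proof}

\section{Existence and characterization of ground states}
\label{sec:opt}

We now relate $\Lambda$ to the Nehari sets, starting from two elementary observations.

\begin{lemma}
\label{lem:nehari}
Let $u\in\NN_\lambda^k$. Then
\begin{itemize}
\item[(i)] $\Lambda(|u|^{p-2})\ge\lambda$;
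\item[(ii)] for every $\lambda'<\lambda$ there exists $w\in\NN_{\lambda'}^k$ with $\|w\|_p<\|u\|_p$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $S=\R u$ if $k=1$, and $S=\operatorname{span}(u^+,u^-)$ if $k=2$. By the definition of $\NN_\lambda^k$, we have $Q_{|u|^{p-2}}(v)=\lambda\|v\|_2^2$ for every $v\in S$, and we conclude by \eqref{maxmin}.

(ii) Let first $k=1$, and set
\[
\rho(v):=\frac{\|\nabla v\|_2^2+\lambda'\|v\|_2^2}{\|v\|_p^2},\qquad v_t:=(2+\sin(tx_1))\,u\quad(t\ge0).
\]
Whenever $\rho(v)>0$, a positive multiple $w$ of $v$ lies in $\NN_{\lambda'}^1$, and $\|w\|_p^{p-2}=\rho(v)$. It thus suffices to find $t$ with $0<\rho(v_t)<\|u\|_p^{p-2}$. Now $\rho(v_t)$ is continuous in $t$, and $\rho(v_0)=\rho(u)<\|u\|_p^{p-2}$ because $\lambda'<\lambda$. Moreover $\rho(v_t)\to\infty$ as $t\to\infty$, since $|u|\le|v_t|\le3|u|$ and
\[
\|\nabla v_t\|_2\ge t\|u\cos(tx_1)\|_2-3\|\nabla u\|_2\to\infty
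\]
by the Riemann--Lebesgue lemma. Hence such a $t$ exists. The resulting $w$ is the product of $u$ and a positive function, so for $k=2$ we apply the construction to $u^+$ and to $u^-$ and add the results.
\end{proof}

For $R>0$, let
\[
B_R:=\left\{V\in L^q(\Omega)\,:\,V\ge0,\ \|V\|_q\le R\right\}.
\]
This set is convex and weakly sequentially compact, so $\Lambda$ attains its maximum on it by Lemma \ref{lem:weak}. We call a potential \emph{optimal} if it maximizes $\Lambda$ on $B_R$ for some $R>0$. Observe that $|u|^{p-2}$ has $L^q$ norm $\|u\|_p^{p-2}$.

\begin{proposition}
\label{prop:opt}
The following hold.
\begin{itemize}
\item[(i)] Let $V$ maximize $\Lambda$ on $B_R$, and set $\lambda:=\Lambda(V)$. Then $\|V\|_q=R$ and $V=|u|^{p-2}$, where $u$ is an eigenfunction for $\Lambda(V)$, a solution of \eqref{nlse} and a ground state in $\NN_\lambda^k$.
\item[(ii)] If $u$ is a ground state in $\NN_\lambda^k$, then $|u|^{p-2}$ is optimal and $\Lambda(|u|^{p-2})=\lambda$.
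\end{itemize}
\end{proposition}

\begin{proof}
(i) Let $\varphi$ be a normalized eigenfunction for $\Lambda(V)$. For $W\in B_R$ and $t\in(0,1)$ we have $\Lambda(V+t(W-V))\le\Lambda(V)$. Applying Lemma \ref{lem:var} and letting $t\to0^+$, we get
\[
\int_\Omega W\varphi^2\le\int_\Omega V\varphi^2\qquad\forall W\in B_R.
\]
By the equality case of the H\"older inequality, $V=R|\varphi|^{p-2}/\|\varphi\|_p^{p-2}$. Thus $\|V\|_q=R$ and $V=|u|^{p-2}$ for a multiple $u$ of $\varphi$, and the eigenvalue equation $\Delta u+Vu=\lambda u$ is \eqref{nlse}. If $k=1$, testing it with $u$ gives $u\in\NN_\lambda^1$. If $k=2$, then $u$ changes sign, and testing with $u^\pm$ gives $u\in\NN_\lambda^2$.

Suppose that some $w\in\NN_\lambda^k$ had $\|w\|_p<\|u\|_p$. By Lemma \ref{lem:nehari}(i), $|w|^{p-2}$ would maximize $\Lambda$ on $B_R$ while having norm less than $R$, which we have just excluded. So $u$ is a ground state.

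(ii) Let $R:=\|u\|_p^{p-2}$ and $\widetilde\lambda:=\max_{B_R}\Lambda$. By Lemma \ref{lem:nehari}(i), $\lambda\le\Lambda(|u|^{p-2})\le\widetilde\lambda$. By part (i), there exists $\widetilde u\in\NN_{\widetilde\lambda}^k$ with $\|\widetilde u\|_p=\|u\|_p$. If $\lambda<\widetilde\lambda$, Lemma \ref{lem:nehari}(ii) applied to $\widetilde u$ yields $w\in\NN_\lambda^k$ with $\|w\|_p<\|u\|_p$, against the minimality of $u$. Hence $\lambda=\Lambda(|u|^{p-2})=\widetilde\lambda$.
\end{proof}

The proposition has three consequences. First, there are ground states of every positive $L^p$ norm. Second,
\begin{equation}
\label{M}
M=\left\{m(V)\,:\,V\text{ is optimal}\right\},\qquad\text{where}\quad m(V):=\int_\Omega V^{\frac2{p-2}}.
\end{equation}
Third, the frequency of a ground state $u$ is at least $\Lambda(0)=-\nu_k$, so that
\begin{equation}
\label{grad}
\|\nabla u\|_2^2\le\|u\|_p^p+\nu_k\|u\|_2^2.
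\end{equation}

\section{Proof of Theorem \ref{thm:masses}}
\label{sec:proof}

We first show that $M$ is an interval, and then we examine its right endpoint.

\begin{lemma}
\label{lem:interval}
If $\mu_0\in M$ and $0<\mu<\mu_0$, then $\mu\in M$.
\end{lemma}

\begin{proof}
Define
\[
F(V):=\frac1q\|V\|_q^q-\mu\Lambda(V).
\]
If $V$ is optimal, write $V=|u|^{p-2}$ as in Proposition \ref{prop:opt}(i) and apply Lemma \ref{lem:var} with $W=V$ and $\varphi=u/\|u\|_2$. Since $\int_\Omega V\varphi^2=\|V\|_q^q/m(V)$, we obtain
\begin{equation}
\label{scal}
F\big((1+t)V\big)\le F(V)+t\left(1-\frac{\mu}{m(V)}\right)\|V\|_q^q+O(t^2)\qquad\text{as }t\to0.
\end{equation}

By \eqref{M}, there is an optimal $V_0$ with $m(V_0)=\mu_0$. Let $R:=\|V_0\|_q$. By Lemma \ref{lem:weak}, $F$ is weakly sequentially lower semicontinuous, so it has a minimizer $V$ on $B_R$. We have $V\ne0$, because
\[
F(c)-F(0)=\frac{|\Omega|}qc^q-\mu c<0
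\]
for small constants $c>0$. Moreover $V$ is optimal, because any $W\ge0$ with $\|W\|_q\le\|V\|_q$ and $\Lambda(W)>\Lambda(V)$ would satisfy $F(W)<F(V)$.

Next, $\|V\|_q<R$. Indeed, on the elements of $B_R$ of norm $R$ we have $F\ge F(V_0)$, by the optimality of $V_0$. On the other hand, \eqref{scal} and $\mu<\mu_0$ give $F((1+t)V_0)<F(V_0)$ for $t<0$ close to $0$.

Hence $(1+t)V\in B_R$ for all small $t$ of either sign. The minimality of $V$ and \eqref{scal} then force $m(V)=\mu$.
\end{proof}

\begin{lemma}
\label{lem:bound}
There exists $C>0$ such that, for every $\lambda$ and every ground state $u\in\NN_\lambda^k$,
\[
\|u\|_p^p\le Cs^{q-\frac N2},\qquad\|u\|_2^2\le Cs^{\frac2{p-2}-\frac N2},\qquad\text{where }s:=\max(\lambda,1).
\]
\end{lemma}

\begin{proof}
We use the usual scaling. Assume that $0\in\Omega$, and fix $w\in\NN_1^k$ supported in a ball centered at $0$ and contained in $\Omega$ (a suitable combination of $k$ disjoint bumps). Then $w_s(x):=s^{1/(p-2)}w(\sqrt s\,x)$ lies in $\NN_s^k$, and $\|w_s\|_p^p=s^{q-N/2}\|w\|_p^p$. The minimality of $u$, combined with Lemma \ref{lem:nehari}(ii) if $\lambda<1$, gives $\|u\|_p\le\|w_s\|_p$. This is the first estimate. The second follows from it, using $\lambda\|u\|_2^2\le\|u\|_p^p$ if $\lambda\ge1$ and the H\"older inequality if $\lambda<1$.
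\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:masses}]
The set $M$ is not empty. Setting $\overline\mu:=\sup M\in(0,\infty]$, Lemma \ref{lem:interval} gives
\[
(0,\overline\mu)\subset M\subset(0,\overline\mu].
\]

\noindent\emph{Case (i): $p<2+\frac4N$.} Here $\alpha<2$ in \eqref{GN}. If $\overline\mu$ were finite, then by \eqref{grad} and \eqref{GN} all ground states would satisfy $\|\nabla u\|_2^2\le C\|\nabla u\|_2^\alpha+C$. They would be bounded in $H_0^1(\Omega)$, whereas their $L^p$ norms take every positive value. So $\overline\mu=\infty$.

\medskip
\noindent\emph{Case (ii): $p=2+\frac4N$.} Here $\frac2{p-2}-\frac N2=0$, so $\overline\mu<\infty$ by Lemma \ref{lem:bound}.

\medskip
\noindent\emph{Case (iii): $p>2+\frac4N$.} Here $\frac2{p-2}-\frac N2<0$, so again $\overline\mu<\infty$, and it remains to prove that $\overline\mu\in M$. Take ground states $u_n$ with $\|u_n\|_2^2\to\overline\mu>0$. By the second estimate of Lemma \ref{lem:bound}, their frequencies are bounded above. By the first estimate and \eqref{grad}, $(u_n)_n$ is bounded in $H_0^1(\Omega)$. Along a subsequence $u_n\to u$ in $L^p(\Omega)$, and therefore
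\[
V_n:=|u_n|^{p-2}\to V:=|u|^{p-2}\quad\text{in }L^q(\Omega),\qquad m(V)=\|u\|_2^2=\overline\mu.
\]
In particular $R_n:=\|V_n\|_q\to R:=\|V\|_q>0$. For every $W\in B_R$, the optimality of $V_n$ gives $\Lambda\big(\frac{R_n}RW\big)\le\Lambda(V_n)$, and so $\Lambda(W)\le\Lambda(V)$ by Lemma \ref{lem:weak}. Thus $V$ is optimal, and $\overline\mu\in M$ by \eqref{M}.
\end{proof}

\begin{remark}
By \eqref{M} and Proposition \ref{prop:opt}(i), every $\mu\in M$ is the mass of a solution of \eqref{nlse}, which changes sign if $k=2$. We thus also recover the existence of normalized nodal solutions in \cite[Theorem 1.2]{DDGS}.
\end{remark}

\begin{remark}
\label{rem:conn}
Connectedness was used only for the simplicity and positivity of the first eigenfunction, and only when $k=2$. Hence the result on $M_p(\Omega)$ holds on every bounded open set.

The result on $M_p^{nod}(\Omega)$ does not. Take $N=1$, $p=4$ and $\Omega=I\cup I'$, with $I=(0,3)$ and $I'=(4,6)$. The eigenvalues $\nu_1=\pi^2/9$ and $\nu_3=4\pi^2/9$ come from $I$, and $\nu_2=\pi^2/4$ comes from $I'$. Apply the construction of Lemma \ref{lem:nehari}(ii) to the first eigenfunction of each interval. It shows that $\NN_\lambda(I)$ contains positive functions of arbitrarily small $L^4$ norm if $\lambda\le-\nu_1$, and that so does $\NN_\lambda(I')$ if $\lambda\le-\nu_2$. Nodal ground states therefore have $\lambda>-\nu_2$ and satisfy \eqref{grad}.

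Suppose that there are nodal ground states $u$ of arbitrarily small mass. By \eqref{GN} and \eqref{grad}, $u^2$ is then small in $L^2(\Omega)$. By Lemma \ref{lem:weak} on each interval and Lemma \ref{lem:nehari}(i), $\Lambda(u^2)$ is the largest eigenvalue on $I'$, and $-\nu_2<\lambda\le\Lambda(u^2)<-\nu_1$. The corresponding eigenfunction $\psi\in H_0^1(I')$ satisfies
\[
0<\|\psi'\|_2^2+\lambda\|\psi\|_2^2\le\int_{I'}u^2\psi^2\le\|u\|_{L^4(I')}^2\|\psi\|_4^2.
\]
Rescaling $\psi$ onto $\NN_\lambda(I')$ gives $d:=\inf_{w\in\NN_\lambda(I')}\|w\|_4^4\le\int_{I'}u^4$. On the other hand $\int_\Omega u^4\le d$, as one sees by adding to $|w|$, for $w\in\NN_\lambda(I')$, a small negative element of $\NN_\lambda(I)$. Hence $u=0$ on $I$, so $u^\pm\in\NN_\lambda(I')$ and $2d\le\|u\|_4^4\le d$. This forces $u=0$, a contradiction. So $M_4^{nod}(\Omega)$ omits all sufficiently small masses.
\end{remark}

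\end{document}
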